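\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\d{\partial}
\def\dif{\,\mathrm{d}}
\def\e{\varepsilon}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\av#1{\langle #1\rangle}
\def\nn#1{[\![#1]\!]}
\def\one{\mathbf{1}}

\begin{document}

\title{Convergence of the von Neumann--Richtmyer scheme to an entropy
solution for polytropic model of compressible fluid with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the staggered Lagrangian scheme of von Neumann and Richtmyer
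converges beyond the formation of shocks, for the plane motion of a polytropic
gas whose particles keep their entropy. The scheme is explicit. It has a linear
artificial viscosity and, optionally, a quadratic one acting in compression, and
its time step obeys a CFL condition. The data may be arbitrarily large and may
contain vacuum, and the entropy may be any function of bounded variation. A
subsequence of the numerical solutions converges strongly to a weak solution
which satisfies the local energy inequality. In particular, this $3\times3$
system has global entropy solutions for large data and every adiabatic exponent
$\gamma>1$. No invariant region is used. We recover the dissipation of the
pressure increments from the momentum equation, and bound the entropy flux by
means of a monotone weight in the mass coordinate. These two estimates allow us
to apply compensated compactness.
\end{abstract}

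\paragraph{Keywords.} Euler equation, artificial viscosity, staggered scheme,
Lagrangian coordinate, compensated compactness.
\paragraph{AMS subject classifications.} 65M12, 35L65, 35Q31, 76N15.

\tableofcontents

\section{Introduction}
In the Eulerian coordinate $z\in\R$, a polytropic gas with transported entropy
is governed by
\begin{subequations}\label{euler}
\begin{gather}
\rho_t+(\rho u)_z=0,\\
(\rho u)_t+(\rho u^2+p)_z=0,\qquad p=K\rho^\gamma,\\
(\rho K)_t+(\rho uK)_z=0 .
\end{gather}
\end{subequations}
Here $\rho\ge0$ is the density, $u$ is the velocity, $K>0$ is the exponential of
the entropy, and $\gamma>1$. A constant $K$ gives the isentropic model. For
$\gamma=2$ the system also describes an ideal plasma in a transverse magnetic
field. Admissible solutions are selected by the energy inequality
\begin{equation}\label{energy}
E_t+\big((E+p)u\big)_z\le0,\qquad E:=\frac{\rho u^2}{2}+\frac{p}{\gamma-1}.
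\end{equation}
We put $\theta:=(\gamma-1)/2$ and $c:=\theta^{-1}\sqrt{\gamma K}\rho^\theta$, so
that $\theta c$ is the sound speed. The initial density is assumed to have
compact support and unit mass, and
\begin{equation}\label{data}
\int\rho_0\big(|u_0|+\rho_0^\theta\big)^{2+\e_0}\dif z<\infty,\qquad
K_0\in BV(\R),\qquad 0<K_*\le K_0\le K^*
\end{equation}
for some $\e_0>0$. The first condition holds for all bounded data.

\paragraph{The scheme.}
The gas is divided into $J$ cells of mass $h=1/J$. Cell $j$, $1\le j\le J$, lies
between the nodes $z_{j-1}$ and $z_j$ and carries a constant $K_j$. Velocities
are attached to the nodes. Given a time step $k_n=t_{n+1}-t_n=\lambda_nh$, one
sets $d_j^n:=u_j^n-u_{j-1}^n$ and computes successively
\begin{subequations}\label{scheme}
\begin{gather}
z_j^{n+1}=z_j^n+k_nu_j^n,\qquad
v_j^{n+1}=\frac1{\rho_j^{n+1}}=\frac{z_j^{n+1}-z_{j-1}^{n+1}}{h},\label{drift}\\
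q_j^{n+1}=-\rho_j^{n+1}\big(\alpha\theta c_j^{n+1}+\beta\max\{-d_j^n,0\}\big)d_j^n,
\qquad \pi_j^{n+1}=p_j^{n+1}+q_j^{n+1},\label{visc}\\
m_j(u_j^{n+1}-u_j^n)=-\lambda_n(\pi_{j+1}^{n+1}-\pi_j^{n+1})
\qquad(0\le j\le J).\label{kick}
\end{gather}
\end{subequations}
The constants $\alpha>0$ and $\beta\ge0$ are fixed, $\pi_0=\pi_{J+1}=0$,
$m_0=m_J=1/2$, and $m_j=1$ otherwise. For a constant step this is the leapfrog
method, $u^n$ being the velocity at time $t_{n+1/2}$. The steps are subject to
\begin{equation}\label{cfl}
\lambda_n\max_j\rho_j^n\big(\theta c_j^n+|d_j^n|\big)\le\kappa,\qquad
\lambda_n\le1,\qquad t_n\to\infty .
\end{equation}
The initial values $z_j^0$, $u_j^0$, $K_j$ are the averages described in Section
\ref{sec:approx}.

\paragraph{Notations.}
\begin{itemize}
\item $a\lesssim b$ and $a=O(b)$ refer to constants depending only on $\gamma$,
$\alpha$, $\beta$, $K_*$, $K^*$, and $a\approx b$ means $a\lesssim b\lesssim a$.
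The constants $c_0,c_1,c_2,C_1,C_2$ have the same dependence. The constant $C$
may also depend on the data and on a final time $T$, and $C_R$ also on a radius
$R$. None of them depends on $h$.
\item $\delta f_j:=f_{j+1}-f_j$.
\item $\av{f}$ is the mean of $f(s)$ over $(-1,1)$ for the probability density
proportional to $(1-s^2)^{(1-\theta)/(2\theta)}$. The exponent exceeds $-1/2$,
so $\av{\one_I}\lesssim|I|^{1/2}$ for every interval $I$.
\end{itemize}

\paragraph{Approximate solutions and main result.}
Let $z_j(t)$ be the piecewise linear interpolation of $z_j^n$. Let
$\mathcal C_j(t):=(z_{j-1}(t),z_j(t))$, and let $\ell_j(t)$ be its length. For
$t_n\le t<t_{n+1}$ we set
\[
(\rho^h,u^h,K^h)(t,z):=\big(h/\ell_j(t),\,u_j^n,\,K_j\big)\quad\text{for }
z\in\mathcal C_j(t),
\]
and $(\rho^h,u^h,K^h):=(0,0,K_*)$ outside the cells.

\begin{theorem}\label{thm:main}
Let $\gamma>1$, $\alpha>0$ and $\beta\ge0$. There is a number
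$\kappa=\kappa(\gamma,\alpha,\beta,K_*,K^*)>0$ with the following property.
Assume \eqref{data} and \eqref{cfl}. Then every sequence $h\to0$ has a
subsequence along which
\[
(\rho^h,\rho^hu^h,\rho^hK^h)\to(\rho,\rho u,\rho K)\quad\text{in }
L^1_{\rm loc}([0,\infty)\times\R).
\]
The limit satisfies $K_*\le K\le K^*$, $E\in L^\infty(0,\infty;L^1(\R))$ and
$(E+p)u\in L^1_{\rm loc}$. It solves \eqref{euler} and \eqref{energy} in the
sense of distributions on $[0,\infty)\times\R$, with the initial data
$(\rho_0,u_0,K_0)$.
\end{theorem}

Steps satisfying \eqref{cfl} always exist, see Corollary \ref{cor:be}. Hence the
theorem contains an existence result.

\begin{corollary}\label{cor:ex}
For every $\gamma>1$ and all data satisfying \eqref{data}, the system
\eqref{euler} has a global weak solution satisfying \eqref{energy}.
\end{corollary}

The CFL number $\kappa$ does not depend on the size of $(\rho_0,u_0)$ or on the
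total variation of $K_0$. We point out the limits of the result. The linear
viscosity must act in expansion as well as in compression. The heat produced in
shocks is not returned to $K$, so the full Euler system is not covered. Only
subsequences are shown to converge, since uniqueness is not known in this class.

\paragraph{Related results.}
The method of artificial viscosity was introduced in 1950 by J.~von Neumann and
R.~D.~Richtmyer \cite{vNR}. The linear term is due to R.~Landshoff \cite{Lan},
and viscosities combining a linear and a quadratic term are standard in
Lagrangian codes, see \cite{Wil}. Without viscosity the computed solutions
oscillate behind shocks, as studied by T.~Y.~Hou and P.~D.~Lax \cite{HL}. To our
knowledge, convergence after the formation of shocks has not been proved for
this scheme, even when $K$ is constant.

For the isentropic model with bounded data, R.~J.~DiPerna \cite{DiP} introduced
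the compensated compactness approach. X.~Ding, G.-Q.~Chen and P.~Luo \cite{DCL}
proved the convergence of the Lax--Friedrichs and Godunov schemes for
$1<\gamma\le5/3$. The compactness theory was extended to all $\gamma>1$ in
\cite{LPT,LPS}. These proofs need invariant regions, and none is known for
\eqref{scheme}. For staggered schemes, R.~Herbin, J.-C.~Latch\'e and
T.~T.~Nguyen \cite{HLN} identify the limit when bounds and strong convergence
are assumed. For certain finite volume schemes, \cite{FLM} obtains
measure-valued limits.

P.~G.~LeFloch and M.~Westdickenberg \cite{LW}, and G.-Q.~Chen and M.~Perepelitsa
\cite{CP}, replaced the $L^\infty$ bound by integral bounds. The paper \cite{CP},
on the inviscid limit of the isentropic Navier--Stokes equation, is the closest
to ours. We use its compactness theorem, as well as the idea of
\cite{LPT,LW,CP} that an odd entropy has a coercive flux. Its estimate of the
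density gradient relies on an exact identity, which is lost for the nonlinear
and discrete viscosity \eqref{visc}.

For gases with a further transported quantity, large solutions are known in
related models. D.~Amadori and A.~Corli \cite{AC} treat an isothermal pressure
under restrictions on the total variation. H.~Frid, H.~Holden and K.~H.~Karlsen
\cite{FHK} treat a model in which the entropy diffuses. We do not know of an
earlier proof of Corollary \ref{cor:ex} for discontinuous $K_0$.

Estimates similar to ours appear in the work of Y.~Huang and S.~Nishibata \cite{HN} on viscous
outflow, which continues that of Ya.~I.~Kanel' \cite{Kan}, A.~V.~Kazhikhov
\cite{AKM} and S.~Jiang \cite{Jia}. There the momentum equation is used in two
ways in the mass coordinate. It is coupled with the gradient of the specific
volume, which yields a dissipation for that gradient. It is also integrated
against a monotone cut-off function, which yields the time integral of the
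pressure along particles and thence the representation formula for the density.
Lemma \ref{lem:cross} is a discrete and nonlinear analogue of the first device.
Lemma \ref{lem:weight} resembles the second, but weights an odd entropy instead
of the momentum, in order to control the interaction of sound waves with the
variations of $K$.

\paragraph{Outline of the paper.}
Section \ref{sec:approx} specifies the discrete data and compares the increments
at a node. In Section \ref{sec:lag} we derive a discrete balance law for general
entropies. Section \ref{sec:apriori} contains the a-priori estimates in the mass
coordinate, and Section \ref{sec:euler} transfers them to the Eulerian
coordinate. Theorem \ref{thm:main} is proved in Section \ref{sec:limit}. An
elementary proposition is proved in the appendix.

\section{Construction of approximate solutions}\label{sec:approx}
Let $Z_0(x):=\inf\{z:\int_{-\infty}^z\rho_0\ge x\}$ for $0<x\le1$, and
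$Z_0(0):=Z_0(0+)$. We put $z_j^0:=Z_0(jh)$, and let $u_j^0$ be the mean of
$u_0\circ Z_0$ over $\{|x-jh|<h/2\}\cap(0,1)$. The function
$\hat K:=K_0\circ Z_0$ has bounded variation. We extend it by constants outside
$(0,1)$, and let $K_j$ be its mean over $\{|x-(j-\frac12)h|<h^{1/3}\}$. We shall
only use that the step functions with values $K_j$ converge to $\hat K$ in
$L^1(0,1)$, and that
\begin{equation}\label{K}
K_*\le K_j\le K^*,\qquad \sum_j|\delta K_j|\le V,\qquad
\max_j|\delta K_j|=o(\sqrt h),
\end{equation}
with $V$ independent of $h$. Thus plain cell averages may be taken when $\hat K$
is constant or Lipschitz continuous.

By Jensen's inequality, $\sum_jh(|u_j^0|+c_j^0)^{2+\e_0}\le C$. Moreover
$Z_0'=1/(\rho_0\circ Z_0)$ almost everywhere. Hence the step functions with
values $u_j^0$ and $c_j^0$ converge in $L^2(0,1)$ to the data composed with
$Z_0$.

It is convenient to measure the pressure by $G:=p^{\theta/\gamma}$, which does
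not involve $K$. Then
\begin{equation}\label{G}
c=\theta^{-1}\sqrt\gamma\,K^{1/(2\gamma)}G\approx G,\qquad
\rho\approx G^{1/\theta},\qquad p\approx\rho G^2 .
\end{equation}
\emph{Within the step $n$, we omit the time index of $\lambda_n$, $u^n$, $d^n$
and of $v^{n+1}$, $\rho^{n+1}$, $c^{n+1}$, $p^{n+1}$, $G^{n+1}$, $q^{n+1}$,
$\pi^{n+1}$.} In the ghost cells $j=0$ and $j=J+1$, the quantities $\rho$, $c$,
$p$, $G$, $q$ vanish, and $K_0=K_1$, $K_{J+1}=K_J$. (From here on $K_0$ with
this meaning occurs only in $\delta K_0=0$.)

We take $\kappa\le1/2$. Since $v_j=v_j^n+\lambda d_j$, the condition \eqref{cfl}
gives $1/2\le v_j/v_j^n\le3/2$. So the cells never collapse, and all the states
of a cell during one step are comparable. In particular,
\begin{equation}\label{basic}
\begin{gathered}
\lambda\rho_j(G_j+|d_j|)\lesssim\kappa,\qquad
\rho_jG_j|d_j|\lesssim|q_j|\lesssim\rho_j(G_j+|d_j|)|d_j|,\\
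|G_j-G_j^n|\lesssim\lambda|q_j|,\qquad |p_j-p_j^n|\lesssim|q_j| .
\end{gathered}
\end{equation}
For $\e\in[0,1]$ we attach to cell $j$ an amplitude, a dissipation and a flux,
\[
B_j:=|u_{j-1}|+|u_j|+G_j,\qquad D_j:=-q_jd_j\ge0,\qquad
\Phi_j:=(p_j+|q_j|)B_j^{1+\e},
\]
all zero in the ghost cells. To node $j$ we attach
\begin{gather*}
A_j:=|u_j|+G_j+G_{j+1},\qquad F_j:=|\delta p_j|+|q_j|+|q_{j+1}|,\qquad
P_j:=\delta p_j\,\delta G_j\ge0,\\
\cR_j:=A_j^\e P_j+B_j^\e D_j+B_{j+1}^\e D_{j+1}.
\end{gather*}
We write $\bar\cR_j$ for $\cR_j$ with $\e=0$.

Let $i\in\{j,j+1\}$ be an index with the larger $|q_i|$. Node $j$ is called
\emph{regular} if $|q_i|\le|\delta p_j|/4$. We put $\Gamma_j:=|\delta G_j|$ at a
regular node and $\Gamma_j:=|d_i|$ otherwise.

\begin{proposition}\label{prop:node}
For $0\le j\le J$, $\e\in[0,1]$ and $\eta\in(0,1]$,
\begin{align}
|\delta G_j|+\lambda F_j/\kappa&\lesssim\Gamma_j,\label{n1}\\
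(A_j+\lambda F_j)^\e F_j\Gamma_j&\lesssim
\begin{cases}A_j^\e P_j&\text{if node $j$ is regular},\\
B_i^\e D_i&\text{otherwise},\end{cases}\label{n2}\\
A_j^\e(F_j+p_j)G_j&\lesssim\cR_j+\Phi_j,\label{n3}\\
F_j&\lesssim\eta(1+p_j)+\eta^{-1}\bar\cR_j.\label{n4}
\end{align}
\end{proposition}
The proof is given in Appendix \ref{app}.

\section{Entropy balance in Lagrangian coordinate}\label{sec:lag}
Let $\psi\in C^1(\R)$ have a locally Lipschitz derivative, with
\begin{equation}\label{psi}
|\psi''(s)|\le|s|^\e,\qquad
a:=\sup_{u\in\R,\;c>0}\frac{|\av{s\psi''(u+cs)}|}{(|u|+c)^\e}\le1 .
\end{equation}
The weak entropy per unit mass and its Lagrangian flux are
\[
S:=\av{\psi(u+cs)},\qquad \Pi:=\theta\rho c\,\av{s\psi(u+cs)} .
\]
We regard them as functions of $(p,u,K)$, and write $S_j(p,u)$, $\Pi_j(p,u)$ when
$K=K_j$. Integration by parts gives
$\av{sf}=\frac{\theta}{1+\theta}\av{(1-s^2)f'}$. From this we obtain, at fixed
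$K$,
\begin{equation}\label{pair}
\d_p\Pi=\d_uS,\qquad \d_u\Pi=-\d_vS=\theta\rho c\,\av{s\psi'(u+cs)} .
\end{equation}
The choice $\psi=s$ gives $(S,\Pi)=(u,p)$, and $\psi=s^2/2$ gives
$(S,\Pi)=(E/\rho,pu)$. Let $W:=(|u|+G)^\e$. By \eqref{G}, \eqref{psi} and
\eqref{pair},
\begin{equation}\label{der}
\begin{gathered}
|\d_u^2S|\lesssim W,\qquad |\d_v^2S|\lesssim(\rho G)^2W,\qquad
|\d_u\d_vS|\lesssim a\rho GW,\\
|\d_G\d_uS|\lesssim aW,\qquad |\d_K\d_uS|\lesssim aGW,\qquad
|\d_K\Pi|\lesssim apGW,
\end{gathered}
\end{equation}
where $\d_K$ is taken at fixed $p$ and $u$. The entropy of node $j$ is
\[
N_j^n:=\tfrac12S_j(p_j^n,u_j^n)+\tfrac12S_{j+1}(p_{j+1}^n,u_j^n),
\]
a term belonging to a ghost cell being omitted.

\begin{lemma}\label{lem:bal}
In each step there are numbers $H_j$, $r_j$, $r_j'$, with
$H_0=H_{J+1}=r_{J+1}=0$, such that
\begin{equation}\label{bal}
N_j^{n+1}-N_j^n+\lambda(H_{j+1}-H_j)=\lambda(r_j'+r_{j+1})\qquad(0\le j\le J),
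\end{equation}
and
\begin{align}
H_j&=\Pi_j(p_j,u_j)+q_j\d_uS_j(p_j,u_j)
+O\Big(\rho_jG_j|d_j|\sup_{|s|\le C_1B_j}|\psi'|\Big),\label{H}\\
r_j&=q_j\big\{\d_uS_j(p_j,u_j)-\d_uS_j(p_j,u_{j-1})\big\}
+O\big((a+\kappa)B_j^\e D_j\big),\label{rc}\\
|r_j'|&\lesssim(a+\kappa)\cR_j+a|\delta K_j|\Phi_j .\label{rn}
\end{align}
\end{lemma}
\begin{proof}
We split the step into the change of $v$ and the change of $u$. Put
\begin{align*}
L_j^-&:=S_j(p_j,u_j)-S_j(p_j^n,u_j),&
I_j^-&:=S_j(p_j,u_j^{n+1})-S_j(p_j,u_j),\\
f_j^-&:=\Pi_j(p_j,u_j)+q_j\d_uS_j(p_j,u_j).
\end{align*}
Define $L_j^+$, $I_j^+$, $f_j^+$ in the same way, with cell $j+1$ in place of
cell $j$ and the same node $j$. Quantities belonging to a ghost cell are zero.
Then $N_j^{n+1}-N_j^n=\frac12(L_j^-+L_j^++I_j^-+I_j^+)$. The identity
\eqref{bal} holds with
\begin{gather*}
H_j:=f_j^-+\frac{L_j^-}{2\lambda},\qquad
r_j:=\frac{L_{j-1}^++L_j^-}{2\lambda}+f_j^--f_{j-1}^+,\\
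r_j':=\frac{I_j^-+I_j^+}{2\lambda}+f_j^+-f_j^- .
\end{gather*}
Since $L_j^-/\lambda$ is $d_j$ times a mean value of $\d_vS_j$, \eqref{H} follows
from \eqref{pair}.

Next, $(L_{j-1}^++L_j^-)/(2\lambda)$ and
$\Pi_j(p_j,u_{j-1})-\Pi_j(p_j,u_j)$ are both $d_j$ times a mean value of
$\d_vS_j$ over the rectangle spanned by $v_j^n,v_j$ and $u_{j-1},u_j$. By
\eqref{der} and \eqref{basic}, the oscillation of $\d_vS_j$ on this rectangle is
\[
O\big(B_j^\e\{a\rho_jG_j+\lambda(\rho_jG_j)^2\}|d_j|\big)
=O\big((a+\kappa)B_j^\e|q_j|\big).
\]
This gives \eqref{rc}.

Finally, keep $u=u_j$ fixed, and move first from $(K_j,p_j)$ to $(K_{j+1},p_j)$
and then to $(K_{j+1},p_{j+1})$. Along this path $\d_uS$ varies by
$O(aA_j^\e(|\delta G_j|+|\delta K_j|G_j))$. The first move changes $\Pi$ by
$O(aA_j^\e|\delta K_j|p_jG_j)$, and $\d_p\Pi=\d_uS$ on the second. Therefore
\begin{gather*}
f_j^+-f_j^-=\delta\pi_j\,\d_uS_j(p_j,u_j)+O(\Theta_j),\\
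\text{where}\quad
\Theta_j:=aA_j^\e\big\{F_j|\delta G_j|+|\delta K_j|(F_j+p_j)G_j\big\}.
\end{gather*}
By \eqref{kick} and Taylor's formula in $u$,
\[
\frac{I_j^-+I_j^+}{2\lambda}=-\delta\pi_j\,\d_uS_j(p_j,u_j)+O(\Theta_j)
+O\big((A_j+\lambda F_j)^\e\lambda F_j^2\big).
\]
This also holds for $j=0$ and $j=J$, where $m_j=1/2$ makes up for the omitted
term. We add the two identities and apply \eqref{n1}--\eqref{n3} to obtain
\eqref{rn}.
\end{proof}

Let $\varphi_j^n$ be arbitrary numbers. Multiplying \eqref{bal} by
$h\varphi_j^{n+1}$ and summing over $j$ and $0\le n<n_1$, we get
\begin{multline}\label{weak}
\sum_{n,j}\Big\{hN_j^n(\varphi_j^{n+1}-\varphi_j^n)
+k_nH_j(\varphi_j^{n+1}-\varphi_{j-1}^{n+1})\Big\}\\
=\Big[\sum_jhN_j^n\varphi_j^n\Big]_{n=0}^{n=n_1}
-\sum_{n,j}k_n\varphi_j^{n+1}(r_j'+r_{j+1}).
\end{multline}

\section{A-priori estimates in Lagrangian coordinate}\label{sec:apriori}

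\subsection{Dissipation of the pressure increment}
The viscosity damps only $d_j$, whereas \eqref{rn} also contains $P_j$. To
recover this term we introduce
\[
Y(G,u):=\int_0^G\!\!\int_0^u(|u'|+G')^\e\dif u'\dif G',\qquad
X_j^n:=Y(G_{j+1}^n,u_j^n)-Y(G_j^n,u_j^n).
\]
For $\e=0$ this is $u_j^n\,\delta G_j^n$.

\begin{lemma}\label{lem:cross}
The numbers $X_j^n$ satisfy a balance of the form \eqref{bal}, with
\begin{gather*}
|H_j|\lesssim|q_j|B_j^{1+\e},\qquad |r_j|\lesssim B_j^\e D_j,\\
r_j'\le-c_1A_j^\e P_j+O\big(B_j^\e D_j+B_{j+1}^\e D_{j+1}\big)
\end{gather*}
for some $c_1>0$.
\end{lemma}
\begin{proof}
Let $M_j(u):=Y(G_j,u)-Y(G_j^n,u)$, which vanishes in the ghost cells. The change
of $v$ adds $M_{j+1}(u_j)-M_j(u_j)$ to $X_j$. We take
\[
H_j:=-M_j(u_j)/\lambda,\qquad r_j:=\big(M_j(u_{j-1})-M_j(u_j)\big)/\lambda .
\]
Their bounds follow from $|G_j-G_j^n|\lesssim\lambda|q_j|$. The change of $u$
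adds $\lambda r_j'$ to $X_j$, where
\[
r_j':=-m_j^{-1}\,\delta\pi_j\,\delta G_j\,\overline W_j
\]
and $\overline W_j$ is the mean of $(|u|+G)^\e$ over the rectangle spanned by
$G_j,G_{j+1}$ and $u_j,u_j^{n+1}$.

At a regular node, $\delta\pi_j\,\delta G_j\ge P_j/2$ and
$|u_j^{n+1}-u_j|\lesssim|\delta G_j|$. On the half of the rectangle where $G$ is
larger, we thus have $|u|+G\gtrsim A_j$. Hence $r_j'\le-c_1A_j^\e P_j$. At any
other node, \eqref{n1} and \eqref{n2} give
$|r_j'|+A_j^\e P_j\lesssim B_i^\e D_i$.
\end{proof}

\subsection{Basic energy estimate}
We apply Lemma \ref{lem:bal} to the convex function
$\psi=|s|^{2+\e}/((1+\e)(2+\e))$. In this case
\begin{equation}\label{asmall}
a\lesssim\e .
\end{equation}
Indeed, let $\xi:=|u+cs|/(|u|+c)\le1$. Then $\av{s\xi^\e}=\av{s(\xi^\e-1)}$ and
$|\xi^\e-1|\le\e|\log\xi|$. Moreover $\av{|\log\xi|}\lesssim1$, because
$\av{\one_{\xi<\tau}}\lesssim\tau^{1/2}$.

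The first term in \eqref{rc} is $-D_j$ times the mean of $\av{|u+c_js|^\e}$ over
$u$ between $u_{j-1}$ and $u_j$. This mean is at least $c_0B_j^\e$ with $c_0>0$
independent of $\e$. This follows from $x^\e\ge\min\{x,1\}$, homogeneity and
compactness.

Now add $\iota$ times the balance of Lemma \ref{lem:cross} to \eqref{bal}. We
choose first $\iota>0$, and then $\kappa>0$ and $\e_1>0$, all small and depending
only on $\gamma,\alpha,\beta,K_*,K^*$. This fixes the number $\kappa$ in Theorem
\ref{thm:main}, and gives the following lemma.

\begin{lemma}\label{lem:be}
Let $0\le\e\le\e_1$. The numbers $\tilde N_j^n:=N_j^n+\iota X_j^n$ satisfy
$\tilde N_j^n\approx(|u_j^n|+G_j^n+G_{j+1}^n)^{2+\e}$ and a balance of the form
\eqref{bal}, with
\begin{equation}\label{comb}
\begin{gathered}
\tilde H_j=\Pi_j(p_j,u_j)+O(|q_j|B_j^{1+\e}),\qquad
\tilde r_j\le-\frac{c_0}2B_j^\e D_j,\\
\tilde r_j'\le-\frac{\iota c_1}2A_j^\e P_j
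+\frac{c_0}8\big(B_j^\e D_j+B_{j+1}^\e D_{j+1}\big)+O(\e|\delta K_j|\Phi_j).
\end{gathered}
\end{equation}
\end{lemma}

Taking $\e=0$ and summing over $j$ and $n$, we obtain the energy estimate.

\begin{corollary}\label{cor:be}
It holds that
\begin{equation}\label{be}
\sup_n\sum_jh(A_j^2+B_j^2)+\sum_{n,j}k_n\bar\cR_j\le C,\qquad
A_j+B_j\le Ch^{-1/2},
\end{equation}
with $C$ independent of $T$. In particular, for fixed $h$ the largest step
allowed by the first two conditions in \eqref{cfl} is bounded below.
\end{corollary}

\subsection{Weighted estimate of the flux}
From now on we fix $T>0$, and sums over $n$ run over $n<n_1$, where $n_1$ is the
first index with $t_{n_1}\ge T$. We put
\[
\omega_j:=h+|\delta K_{j-1}|+|\delta K_j|,\qquad\text{so that}\quad
\sum_j\omega_j\le1+2V,\quad\max_j\omega_j=o(\sqrt h).
\]
Let $\psi^\sharp$ be the odd function whose derivative is $|s|^{1+\e}/(1+\e)$,
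and mark the corresponding quantities by $\sharp$. We have
$\d_uS^\sharp\approx(|u|+G)^{1+\e}$, and hence
$\Pi^\sharp\approx p(|u|+G)^{1+\e}$. By \eqref{visc}, the negative part of $q_j$
is $O(\rho_jG_j|d_j|)$. Also
\[
p_j|d_j|^{1+\e}\lesssim\rho_jG_j|d_j|B_j^{1+\e},\qquad
|q_j||d_j|^{1+\e}\le B_j^\e D_j .
\]
Therefore \eqref{H} gives
\[
H_j^\sharp\ge c_2\Phi_j-O\big(\rho_jG_j|d_j|B_j^{1+\e}+B_j^\e D_j\big)
\]
for some $c_2>0$. By Young's inequality and $\rho_jG_jd_j^2\lesssim D_j$, every
$\omega\in[0,1]$ satisfies
\begin{equation}\label{coer}
\omega H_j^\sharp\ge c_2\,\omega\Phi_j
-O\big(B_j^\e D_j+\omega^2\rho_jG_jB_j^{2+\e}\big).
\end{equation}

\begin{lemma}\label{lem:weight}
There is $\e\in(0,\min\{\e_0,\e_1\}]$, independent of $T$, such that for all
small $h$
\begin{equation}\label{weight}
\max_{n<n_1}\sum_jh\big(A_j^{2+\e}+B_j^{2+\e}\big)
+\sum_{n,j}k_n\big(\cR_j+\omega_j\Phi_j\big)\le C .
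\end{equation}
\end{lemma}
\begin{proof}
Let
\[
\cM:=\max_{n\le n_1}\sum_jh\tilde N_j^n,\qquad
\cD:=\sum_{n,j}k_n\cR_j,\qquad \Psi:=\sum_{n,j}k_n\omega_j\Phi_j .
\]
Since $G_j\approx G_j^n$, the first term of \eqref{weight} is $O(\cM)$. Summing
the balance of Lemma \ref{lem:be}, we have
\begin{equation}\label{w1}
\cM+\cD\lesssim\sum_jh\tilde N_j^0+\e\Psi .
\end{equation}

To estimate $\Psi$, we use the increasing weight $w_0:=1$,
$w_j:=(1+\Lambda\omega_j)w_{j-1}$, with $\Lambda$ to be chosen. It satisfies
$1\le w_j\le e^{\Lambda(1+2V)}$, and $w_j\le2w_{j-1}$ for small $h$. We take
$\psi=\psi^\sharp$ and $\varphi_j^n=w_j$ in \eqref{weak}. By \eqref{rc} and
\eqref{rn},
\[
\Lambda\sum_{n,j}k_nw_{j-1}\omega_jH_j^\sharp
\le C_{\Lambda,V}(\cM+\cD)+C_2\sum_{n,j}k_nw_{j-1}\omega_j\Phi_j .
\]
Here $C_2$ does not depend on $\Lambda$ or $V$, and $C_{\Lambda,V}$ does not
depend on $\e$ or $T$. On the left we apply \eqref{coer} with $\omega=\omega_j$.
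Considering the cases $G_j\le1$ and $G_j>1$ separately, and using \eqref{be}, we
see that
\[
\omega_j^2\rho_jG_jB_j^{2+\e}\lesssim\omega_j^2B_j^{2+\e}+\omega_j^2B_j\Phi_j
\le o(1)\big(hB_j^{2+\e}+\omega_j\Phi_j\big)\qquad(h\to0).
\]
We choose $\Lambda:=2C_2/c_2$. For $h$ small, depending on $T$, it follows that
\[
\Psi\le C_V(\cM+\cD),
\]
with $C_V$ independent of $\e$ and $T$. We insert this in \eqref{w1}, and choose
$\e$ so small that the last term is absorbed.
\end{proof}

This value of $\e$ is fixed in the rest of the paper. The notation $\cR_j$,
$\Phi_j$ refers to it.

\section{Uniform estimates in Eulerian coordinate}\label{sec:euler}
In one step a node moves by at most $C\sqrt h$, and the length of a cell changes
by a bounded factor. Hence, for $t,t'$ in the same step and small $h$,
\begin{equation}\label{cells}
|\mathcal C_j(t)\cap[-R,R]|\lesssim(1+R)\,|\mathcal C_j(t')\cap[-R-2,R+2]| .
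\end{equation}
For quantities $g_j$ defined in each step, we write
\begin{align*}
\nn{g}_R&:=\sum_{n,j}\int_{t_n}^{t_{n+1}}h|g_j|\,\one_{|z_j(t)|\le R}\dif t,\\
\|g\|_R&:=\sum_{n,j}\int_{t_n}^{t_{n+1}}|g_j|\,|\mathcal C_j(t)\cap[-R,R]|\dif t .
\end{align*}

\subsection{Higher integrability}
\begin{lemma}\label{lem:cubic}
For every $R>0$ and small $h$, $\ \|\Phi\|_R+\nn{A^{3+\e}}_R\le C_R$.
\end{lemma}
\begin{proof}
We take $\psi=\psi^\sharp$ and $\varphi_j^n=\varphi(z_j^n)$ in \eqref{weak},
where $\varphi(z):=\frac12+\frac1\pi\arctan z$. The right-hand side is bounded by
Lemma \ref{lem:weight}.

The function $S^\sharp$ is odd in $u$, and
$\d_uS^\sharp\gtrsim|u|^{1+\e}$. Hence the first term on the left satisfies
\[
hN_j^n(\varphi_j^{n+1}-\varphi_j^n)\gtrsim
h|u_j|^{3+\e}\int_{t_n}^{t_{n+1}}\varphi'(z_j(t))\dif t .
\]
In the second term we use \eqref{coer} with
$\omega=\varphi_j^{n+1}-\varphi_{j-1}^{n+1}\le\min\{1,h/\rho_j\}$. Then
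$\omega\rho_j\le h$. Also $\omega G_j\le C$, which is clear for $\rho_j\le1$ and
follows from \eqref{be} for $\rho_j>1$. The error in \eqref{coer} is therefore at
most $C(B_j^\e D_j+hB_j^{2+\e})$, which is summable by \eqref{weight}. With
\eqref{cells} we obtain $\|\Phi\|_R+\nn{|u|^{3+\e}}_R\le C_R$.

It remains to treat $G_j$ and $G_{j+1}$ in $A_j$. If $G_j\ge1$, then
$\ell_j(t)\lesssim h$ and $hG_j^{3+\e}\lesssim\ell_j(t)\Phi_j$. So these terms are
controlled by $\|\Phi\|_{R+1}$.
\end{proof}

\subsection{Vanishing of the increments}
Cell $j$ is called \emph{long} at time $t$ if $\ell_j(t)>\sqrt h$, and
\emph{short} otherwise. In a long cell, $\rho_j\lesssim\sqrt h$. We put
$\ell_0:=\infty$, $s_j(t):=\min\{\ell_j(t),\sqrt h\}$ and
\[
\Delta_j:=\min\big\{1,\ |d_j|+|\delta G_j|+\lambda F_j+|\delta K_j|G_j\big\},
\]
except that $\Delta_j:=1$ if $j\in\{0,J\}$ or if cell $j$ is long. Suppose that
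$\Delta_j<1$. Then, by \eqref{basic}, the values of $c$ in cells $j$ and $j+1$
during the step differ from $c_j$ by $O(\Delta_j)$, and
$u_j^{n+1}-u_j=O(\Delta_j)$.

\begin{lemma}\label{lem:van}
For every $R>0$, as $h\to0$,
\begin{equation}\label{van}
\nn{\Delta}_R\to0,\qquad \nn{sF/h}_R\to0,\qquad \|(1+B)q\|_R\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $\eta\in(0,1)$. A cell with $\rho_j<\eta$ has length $\gtrsim h/\eta$. So the
nodes in $[-R,R]$ with $\rho_j<\eta$ carry a mass $O(\eta R+h)$. For small $h$
they include all those for which cell $j$ is long. If $\rho_j\ge\eta$, then
\eqref{basic}, \eqref{n1}, \eqref{n2} and $\lambda\le1$ give
\[
d_j^2+(\delta G_j)^2+(\lambda F_j)^2\le C(\eta)\bar\cR_j .
\]
By \eqref{be} and \eqref{K}, we conclude that
$\limsup\nn{\Delta^2}_R\le C_R\eta$. Since the total mass is bounded, the first
assertion follows.

By \eqref{n4}, \eqref{be} and Lemma \ref{lem:cubic},
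\[
\nn{sF/h}_R\le C_R\eta+C\eta^{-1}\sqrt h ,
\]
which proves the second assertion.

Since $|q_j|\le F_j$, the short cells contribute $o(1)$ to $\|q\|_R$. In a long
cell, $|q_j|\lesssim D_j/L+\sqrt h\,L^2$ for every $L\ge1$, according as
$|d_j|>L$ or not. Thus $\|q\|_R\to0$. Finally,
$|q_j|B_j\le L^{-\e}\Phi_j+L|q_j|$.
\end{proof}

\subsection{Compactness of the entropy production}
We rescale the density so that $K$ disappears from the pressure law. We also
gather the mass of a long cell near one of its nodes. Let
\[
b(K):=(\gamma K/\theta^2)^{1/(2\theta)},\qquad b_j:=b(K_j),\qquad
\Omega_j(t):=\big(z_j(t)-s_j(t),\,z_j(t)\big)
\]
for $0\le j\le J$. We define
\[
(\varrho^h,U^h):=(b_jh/s_j,\;u_j)\quad\text{on }\Omega_j(t),
\]
and $(\varrho^h,U^h):=(0,0)$ elsewhere. In a short cell,
$\varrho^h=b_j\rho^h$, and $(\varrho^h)^\theta$ is the current value of $c$. The
entropy pairs of the isentropic model with pressure
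$\theta^2\varrho^\gamma/\gamma$ are
\begin{equation}\label{etaQ}
\eta^\psi:=\varrho\av{\psi(U+\varrho^\theta s)},\qquad
Q^\psi:=U\eta^\psi+\theta\varrho^{1+\theta}\av{s\psi(U+\varrho^\theta s)} .
\end{equation}

\begin{proposition}\label{prop:H}
The function $(\varrho^h)^{\gamma+1}+(\varrho^h)^{\gamma+\theta}
+\varrho^h|U^h|^3$ is bounded in $L^1((0,T)\times(-R,R))$. For every
$\psi\in C_c^2(\R)$, the sequence
$\d_t\eta^\psi(\varrho^h,U^h)+\d_zQ^\psi(\varrho^h,U^h)$ is precompact in
$H^{-1}_{\rm loc}((0,T)\times\R)$.
\end{proposition}
\begin{proof}
In a short cell, $\int\rho^{\gamma+1}\dif z\approx hp_j\lesssim
h+\omega_j\Phi_j$, which is summable by \eqref{weight}. In a long cell,
$\varrho^h\lesssim\sqrt h$. The other two bounds follow from Lemma
\ref{lem:cubic}.

Let $\psi\in C_c^2$. In this proof the constants may depend on $\psi$. After
multiplication by a constant, $\psi$ satisfies \eqref{psi} with exponent $0$, and
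we use Lemma \ref{lem:bal} with that exponent. Since $\psi'$ is bounded,
\begin{equation}\label{Hb}
|H_j-\Pi_j(p_j,u_j)|\lesssim|q_j|,\qquad |H_j|\lesssim1+\Phi_j,\qquad
|N_j^{n+1}-N_j^n|\lesssim\lambda F_j .
\end{equation}

\emph{Step 1: an exact identity.}
Let $N_j(t)$ be the linear interpolation of $N_j^n$, and let
$\mathcal A:=\varrho^hN_j(t)$ on $\Omega_j(t)$ and $\mathcal A:=0$ elsewhere. On
$\Omega_j(t)$, let $w$ be the affine function of $z$ which interpolates the
velocities of the end points. Then $|w-u_j|\le|d_j|$, where $d_0:=0$.

Let $\mathcal H(t,\cdot)$ be equal to $b_jH_j$ on
$\mathcal C_j\setminus\Omega_j$, affine from $b_jH_j$ to $b_{j+1}H_{j+1}$ on
$\Omega_j$, and zero elsewhere. It is continuous in $z$. By \eqref{bal},
\begin{equation}\label{exact}
\d_t\mathcal A+\d_z(\mathcal Aw+\mathcal H)=\sum_j\frac{\mu_j}{s_j}\one_{\Omega_j},
\qquad \mu_j:=b_j(r_j'+r_{j+1})+\delta b_j\,H_{j+1}.
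\end{equation}
The right-hand side is bounded in $L^1$. Indeed, \eqref{rc}, \eqref{rn},
\eqref{Hb}, \eqref{be} and \eqref{weight} give
\[
\sum_{n,j}k_n|\mu_j|\lesssim
\sum_{n,j}k_n\big\{\bar\cR_j+\omega_j(1+\Phi_j)\big\}\le C .
\]

\emph{Step 2: comparison with the pair \eqref{etaQ}.}
On $\Omega_j$ we have
\[
|\mathcal A-\eta^\psi|\lesssim\varrho^h\Delta_j,\qquad
|\mathcal Aw-U^h\eta^\psi|\lesssim\varrho^h(1+A_j+B_j)\Delta_j .
\]
Both tend to zero in $L^1_{\rm loc}$ by \eqref{van}, \eqref{be} and the Schwarz
inequality.

Next, \eqref{bal} and \eqref{Hb} give
$|b_{j+1}H_{j+1}-b_jH_j|\lesssim F_j+|\mu_j|$. The function
$Q^\psi-U^h\eta^\psi$ differs from $b_j\Pi_j(p_j,u_j)$ by $O(|q_j|)$ in a short
cell, because of \eqref{basic}. In a long cell both are $O(h^{\gamma/2})$. Hence
\[
\big|\mathcal H-(Q^\psi-U^h\eta^\psi)\big|\lesssim h^{\gamma/2}
+\sum_j\Big\{|q_j|\one_{\mathcal C_j}+(F_j+|\mu_j|)\one_{\Omega_j}\Big\}.
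\]
This tends to zero in $L^1_{\rm loc}$ by \eqref{van} and $s_j\le\sqrt h$.

\emph{Step 3: interpolation.}
We have shown that $\mathcal T^h:=\d_t\eta^\psi+\d_zQ^\psi$ has the form
$\mu^h+\operatorname{div}_{t,z}f^h$, with $\mu^h$ bounded and $f^h\to0$ in
$L^1_{\rm loc}$. Writing $y=U+\varrho^\theta s$, we have
\[
Q^\psi=\varrho\av{(y+(\theta-1)\varrho^\theta s)\psi(y)},\qquad
\av{|\psi(y)|}\lesssim\varrho^{-\theta/2}.
\]
Thus $|\eta^\psi|+|Q^\psi|\lesssim\varrho+\varrho^{1+\theta/2}$, which is bounded
in $L^\nu_{\rm loc}$ with $\nu:=(\gamma+1)/(1+\theta/2)>2$.

Let $\chi$ be a smooth cut-off function in $(t,z)$. The fields
$\nabla\Delta^{-1}(\chi\mathcal T^h)$, where $\Delta$ is here the Laplacian of
$\R^2$, are bounded in $L^\nu_{\rm loc}$. They are also locally precompact in
measure. Indeed, $\nabla\Delta^{-1}$ maps compactly supported bounded sets of
$L^1$ to precompact sets of $L^1_{\rm loc}$, and
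$\nabla\Delta^{-1}\operatorname{div}$ is of weak type $(1,1)$. Hence the fields
are precompact in $L^2_{\rm loc}$, and the proposition follows.
\end{proof}

\section{Solution in the Eulerian domain}\label{sec:limit}
We use the following compactness theorem. It is established in
\cite[Sections 5--7]{CP}, where the equations enter only through the two
properties assumed below. See also \cite{LW} for $\gamma\le5/3$.

\begin{theorem}[Chen--Perepelitsa]\label{thm:CP}
Let $\gamma>1$, and let $\varrho^h\ge0$ and $U^h$ be measurable on
$(0,\infty)\times\R$. Suppose that
$(\varrho^h)^{\gamma+1}+(\varrho^h)^{\gamma+\theta}+\varrho^h|U^h|^3$ is bounded
in $L^1_{\rm loc}([0,\infty)\times\R)$. Suppose also that
$\d_t\eta^\psi(\varrho^h,U^h)+\d_zQ^\psi(\varrho^h,U^h)$ is precompact in
$H^{-1}_{\rm loc}$ for every $\psi\in C_c^2(\R)$. Then a subsequence of
$(\varrho^h,\varrho^hU^h)$ converges almost everywhere.
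\end{theorem}

\subsection{Strong convergence}
By Proposition \ref{prop:H}, Theorem \ref{thm:CP} and \eqref{be}, a subsequence
of $(\varrho^h,\varrho^hU^h)$ converges in $L^1_{\rm loc}$. The long cells carry
a vanishing mass in bounded sets. Therefore $b(K^h)\rho^h$ and
$b(K^h)\rho^hu^h$ converge in $L^1_{\rm loc}$ as well.

To remove the factor $b(K^h)$, consider the mass coordinate
$x^h(t,z):=\int_{-\infty}^z\rho^h$. By \eqref{be}, it is bounded in
$W^{1,1}_{\rm loc}$, and $\rho^h$ is bounded in $L^\infty(0,\infty;L^\gamma)$.
Passing to a further subsequence, $x^h\to x$ almost everywhere, and
$\rho^h\rightharpoonup\rho=x_z$ weakly in $L^1_{\rm loc}$. We put
$K:=\hat K(x)$.

Let $\check K$ be a continuous function on $[0,1]$. We compare $K^h$ with
$\check K(x^h)$ and $K$ with $\check K(x)$, changing variables from $z$ to the
mass. Since $\check K(x^h)\to\check K(x)$ almost everywhere, this gives
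\[
\limsup_{h\to0}\int_0^T\!\!\int_{-R}^R\rho^h|K^h-K|\dif z\dif t
\le2T\|\hat K-\check K\|_{L^1(0,1)} .
\]
Hence $\rho^h|K^h-K|\to0$ in $L^1_{\rm loc}$. Using \eqref{be} for the momentum,
we conclude that
\[
(\rho^h,\rho^hu^h,\rho^hK^h)\to(\rho,\rho u,\rho K)\quad\text{in }L^1_{\rm loc}.
\]
Here the limit of $\rho^hu^h$ vanishes where $\rho=0$, by \eqref{be}, and we set
$u=0$ there. Fatou's lemma and Lemma \ref{lem:cubic} give the integrability
stated in Theorem \ref{thm:main}.

Let $g(c,u,K)$ be continuous with $|g|\lesssim1+(|u|+c)^3$, and let
$\zeta\in C_c([0,\infty)\times\R)$. Then
\begin{equation}\label{atom}
\sum_{n}\sum_{j=1}^J\int_{t_n}^{t_{n+1}}h\,g(c_j,u_j,K_j)\,\zeta(t,z_j(t))\dif t
\to\iint\rho\,g(c,u,K)\,\zeta\dif z\dif t .
\end{equation}
For compactly supported $g$, this follows from the strong convergence and
$\nn{\Delta}_R\to0$. The general case follows by truncation, since
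$\nn{A^{3+\e}}_R\le C_R$. For the same two reasons, the limit is unchanged if
$c_j$ is replaced by $c_j^n$ or $c_{j+1}^n$, or if the terms belonging to long
cells or to the end nodes are altered by $O(1+A_j^3)$.

\subsection{Proof of Theorem \ref{thm:main}}
Let $\varphi\in C_c^\infty([0,T)\times\R)$ and
$\varphi_j^n:=\varphi(t_n,z_j^n)$. Then
\begin{equation}\label{along}
\varphi_j^{n+1}-\varphi_j^n
=\int_{t_n}^{t_{n+1}}(\varphi_t+u_j\varphi_z)(t,z_j(t))\dif t .
\end{equation}
We multiply \eqref{along} by $h$ or by $hK_j$, sum, and apply \eqref{atom}. This
gives the first and the third equations of \eqref{euler}. Here and below, the
initial terms converge by Section \ref{sec:approx}.

\emph{The momentum equation.}
The scheme \eqref{kick} is the balance \eqref{bal} with $N_j^n=m_ju_j^n$,
$H_j=p_j+q_j$ and no remainder. The first term in \eqref{weak} tends to
$\iint(\rho u\varphi_t+\rho u^2\varphi_z)$ by \eqref{atom}. In the second term,
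$q_j$ contributes $o(1)$ by \eqref{van} and \eqref{cells}. The long cells
contribute $o(1)$ because $p_j\lesssim h^{\gamma/2}$ there. In a short cell,
\[
\varphi_j^{n+1}-\varphi_{j-1}^{n+1}
=hv_j\big\{\varphi_z(t,z_j(t))+O(C\sqrt h)\big\},\qquad
p_jv_j=\theta^2c_j^2/\gamma .
\]
So the second term tends to $\iint p\varphi_z$ by \eqref{atom}.

\emph{The energy inequality.}
Let $\varphi\ge0$. We use \eqref{weak} for the balance of Lemma \ref{lem:be} with
exponent $0$. Its density is the mean energy of the node plus
$\iota u_j^n\delta G_j^n$, and its flux is $p_ju_j+O(|q_j|B_j)$.

The term $\iota u_j^n\delta G_j^n$ contributes $o(1)$ to the left-hand side,
since
\[
|u_j^n\delta G_j^n|(1+|u_j|)\lesssim(1+A_j)^3\Delta_j,\qquad
\nn{(1+A)^3\Delta}_R\to0 .
\]
Its initial value contributes $o(1)$ as well, because the step functions $G_j^0$
converge in $L^2(0,1)$. The flux error contributes $o(1)$ by \eqref{van}. In a
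long cell,
\[
p_j|u_j|\lesssim L^{-\e}\Phi_j+Lh^{\gamma/2}\qquad\text{for every }L\ge1,
\]
so these cells contribute $o(1)$ by Lemma \ref{lem:cubic}. The short cells are
treated as before. Hence the left-hand side of \eqref{weak} tends to
$\iint\{E\varphi_t+(E+p)u\varphi_z\}$.

For the remainder, \eqref{comb} with exponent $0$ gives
\[
\sum_j\varphi_j^{n+1}(\tilde r_j'+\tilde r_{j+1})
\le\frac{c_0}8\sum_jD_j\big(\varphi_j^{n+1}-3\varphi_{j-1}^{n+1}\big)
\le\frac{c_0}8\sum_j|q_j|B_j\big|\varphi_j^{n+1}-\varphi_{j-1}^{n+1}\big| .
\]
After multiplication by $k_n$ and summation over $n$, the last expression tends
to zero by \eqref{van} and \eqref{cells}. We arrive at
\[
\iint\big\{E\varphi_t+(E+p)u\varphi_z\big\}\dif z\dif t
+\int E|_{t=0}\,\varphi(0,z)\dif z\ge0,
\]
where $E|_{t=0}$ is the energy density of the data. Since $T$ is arbitrary, this
completes the proof of Theorem \ref{thm:main}.\hfill$\square$

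\appendix
\section{Proof of Proposition \ref{prop:node}}\label{app}
Let $\bar G:=\max\{G_j,G_{j+1}\}$. Since $p=G^{2+1/\theta}$, \eqref{G} and
\eqref{basic} give
\begin{equation}\label{dp}
|\delta p_j|\approx\bar G^{1+1/\theta}|\delta G_j|,\qquad
\lambda\bar G^{1+1/\theta}\lesssim\kappa .
\end{equation}

At a regular node, $F_j\lesssim|\delta p_j|$. Hence
$\lambda F_j\lesssim\kappa|\delta G_j|\le\kappa A_j$, and \eqref{n1} and
\eqref{n2} follow.

At any other node, $F_j\lesssim|q_i|$, and so $\lambda F_j\lesssim\kappa|d_i|$.
Moreover, $|\delta p_j|\lesssim|q_i|$ and $\rho_i\lesssim\bar G^{1/\theta}$ imply
\[
\bar G|\delta G_j|\lesssim(\bar G+|d_i|)|d_i| .
\]
If $|d_i|\le\bar G$, this gives $|\delta G_j|\lesssim|d_i|$. If $|d_i|>\bar G$,
the same bound is obvious. Thus \eqref{n1} holds. It follows that
$A_j+\lambda F_j\lesssim|u_j|+G_i+|d_i|\lesssim B_i$, which gives \eqref{n2}.

We turn to \eqref{n3}. If $G_{j+1}\ge2G_j$ or $G_{j+1}\le G_j/2$, then
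$G_j\lesssim|\delta G_j|$ and $p_j\lesssim F_j$, so \eqref{n1} and \eqref{n2}
apply. Otherwise $G_j\approx G_{j+1}$ and $A_j\lesssim\min\{B_j,B_{j+1}\}$. Then
\[
A_j^\e(|\delta p_j|+p_j+|q_j|)G_j\lesssim\Phi_j .
\]
The remaining term $A_j^\e|q_{j+1}|G_j$ is $O(\Phi_j)$ if $|d_{j+1}|\le G_j$,
since then $|q_{j+1}|\lesssim p_j$. If $|d_{j+1}|>G_j$, it is
$O(B_{j+1}^\e D_{j+1})$.

Finally, if $\Gamma_j\ge\eta$, then $F_j\lesssim\bar\cR_j/\eta$ by \eqref{n2}
with exponent $0$. If $\Gamma_j<\eta$, then $\bar G\lesssim1+G_j$ by \eqref{n1}.
By \eqref{dp} and \eqref{basic},
\[
F_j\lesssim(1+G_j)^{1+1/\theta}\,\Gamma_j\lesssim\eta(1+p_j).
\]
This proves \eqref{n4}.\hfill$\square$

\end{document}
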